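\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Approximation Ratios of Fixed-Price Mechanisms:\\ From Bilateral Trades to Two-Sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The welfare approximation ratio of fixed-price mechanisms in bilateral trade was recently shown to be $\beta_*=0.738024\ldots$. We prove that the same ratio holds for any number of independent unit-supply sellers and any number of buyers with gross-substitutes valuations. Our mechanism offers each seller a random price that depends only on her own distribution, and it needs no prior on the buyers. It is truthful in dominant strategies and never runs a deficit. The best previous ratio for such markets was $1/2$, and $\beta_*$ is optimal among universally truthful mechanisms with no deficit. We also settle two larger classes of valuations. For XOS buyers the ratio of fixed prices is exactly $1-1/e$. For subadditive buyers the known ratio $1/2$ is optimal even among Bayesian mechanisms. Finally, for bilateral trade with arbitrarily many units, we narrow the range of the fixed-price ratio from $[1-1/e,\,0.7291]$ to $[0.7,\,8/11]$.
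\end{abstract}

\section{Introduction}

We study trade between sellers who own indivisible items and buyers who want them. All values are private. The designer seeks high \emph{social welfare}, which is the total value of the agents for the items they hold at the end. The smallest such market is bilateral trade, with one seller of value $S$ and one buyer of value $B$. Already there, Myerson and Satterthwaite~\cite{MS83} proved that incentive compatibility, individual rationality and budget balance rule out the first-best welfare $\E\max\{S,B\}$.

A \emph{fixed-price mechanism} announces a price $p$ and lets the trade happen when $S\le p\le B$. It is dominant-strategy incentive-compatible (DSIC). Liu, Ren and Wang~\cite{LRW23} proved that the fraction of the first best guaranteed by the best price lies in $[0.71,0.7381]$. This fraction is now known to be $\beta_*=0.738024\ldots$~\cite{JGC26,LSD26}, so the number itself cannot be improved.

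What remains is the restriction to one seller and one buyer. In larger markets the guarantee known for DSIC mechanisms drops to $1/2$. We show that this drop is unnecessary: if the items are substitutes for the buyers, then bilateral trade is the worst case among all markets.

\subsection{Related Work}

For bilateral trade, Blumrosen and Dobzinski~\cite{BD21} obtained $1-1/e$, and Kang, Pernice and Vondr\'ak~\cite{KPV22} improved it slightly. Liu, Ren and Wang~\cite{LRW23} reached $0.71$, Cai and Wu~\cite{CW23} reached $0.72$, and Giambartolomei and de Keijzer~\cite{GdK26} reached $0.7292$. The exact value is due to Jiang, Gao and Cai~\cite{JGC26} and, independently, to Lin et al.~\cite{LSD26}. Cai and Wu also showed that knowing one of the two distributions is as good as knowing both, and that the seller's mean alone gives exactly $2/3$. Larger ratios are possible if the buyer's incentives are only Bayesian~\cite{DS26,Bel26}.

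For markets with unit-supply sellers and XOS buyers, Colini-Baldeschi et al.~\cite{CGK20} obtained $1/6$ and Braun and Kesselheim~\cite{BK21} obtained $1/2$, both with strong budget balance. The closest work to ours is by D\"utting et al.~\cite{DFL21}. They offer each seller a sample from her distribution as the price, and then run a VCG auction with these prices as reserves. This gives $1/2$ for subadditive buyers, with weak budget balance. We use their mechanism with different prices and a different analysis. We know of no earlier DSIC, budget-balanced guarantee above $1/2$, even for unit-demand buyers.

Several recent papers transfer bilateral guarantees to matching markets, for gains from trade~\cite{BLWZ26,LQW26a} and for welfare~\cite{LQW26b}. They concern the second-best mechanism, which is only Bayesian incentive-compatible (BIC). Our main theorem is a dominant-strategy counterpart, with multi-dimensional buyers.

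Gerstgrasser et al.~\cite{GGK19} introduced multi-unit bilateral trade and proved that a fixed price obtains $1-1/e$. For two units, the ratio is at most $0.7291$~\cite{GdK26}, and in fact below $0.7290804$~\cite{LSD26}.

\subsection{Our Results}

Table~\ref{tab:summary} lists our bounds.
\begin{enumerate}
\item For gross-substitutes buyers, a fixed-price mechanism obtains $\beta_*$ of the first-best welfare, and this is optimal (Theorem~\ref{thm:main}). The class includes double auctions and assignment markets. The main step is a lossless reduction (Theorem~\ref{thm:lift}): any random price that works for a seller in bilateral trade also works for her in the market. We import the value of $\beta_*$ from~\cite{JGC26,LSD26}.
\item The ratio $\beta_*$ does not extend to all complement-free buyers. For XOS buyers, the ratio of fixed-price mechanisms is exactly $1-1/e$ (Theorems~\ref{thm:xos} and~\ref{thm:xosup}). For subadditive buyers, no BIC mechanism beats $1/2$, even with full knowledge of the priors (Theorem~\ref{thm:sub}).
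\item In multi-unit bilateral trade, a fixed price obtains $0.7$ for every number of units, and it cannot guarantee more than $8/11$ for three units (Theorems~\ref{thm:multi} and~\ref{thm:multiup}).
\end{enumerate}

\begin{table}[ht]\centering
\begin{tabular}{|l|c|c|l|}\hline
\textbf{Variant} & \textbf{Previous} & \textbf{This paper} & \textbf{Upper bound covers}\\ \hline
Gross substitutes & $[1/2,\beta_*]$ & $\beta_*$ & universally truthful\\ \hline
Gross substitutes, means only & -- & $2/3$ & fixed-price\\ \hline
XOS & $[1/2,\beta_*]$ & $1-1/e$ & fixed-price\\ \hline
Subadditive & $\ge 1/2$ & $1/2$ & BIC\\ \hline
Multi-unit bilateral trade & $[1-1/e,0.7291]$ & $[0.7,8/11]$ & fixed-price\\ \hline
\end{tabular}
\caption{Welfare approximation ratios of mechanisms with no deficit. The first four results are tight within the class in the last column.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

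There are $m$ sellers and $n$ buyers. Seller $j\in J=\{1,\dots,m\}$ owns item $j$ and values it at $S_j\ge0$. The values $S_j$ are independent, with distribution functions $F_j$ and finite means $\mu_j$. We set $M=\sum_j\mu_j$. Buyer $i$ has a monotone valuation $v_i:2^J\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. Utilities are quasi-linear. We prove our guarantees for each fixed profile $(v_1,\dots,v_n)$. They therefore hold for every joint distribution of the buyers that is independent of the sellers.

Let $V(X)$ be the maximum of $\sum_iv_i(X_i)$ over partitions of $X\subseteq J$ among the buyers. For a cost vector $c\in[0,\infty]^m$, write $c(X)=\sum_{j\in X}c_j$ and define
\[
U(c)=\max_{X\subseteq J}\{V(X)-c(X)\}.
\]
The first-best welfare is $\OPT=M+\E\,U(S)$, where $S=(S_1,\dots,S_m)$.

A set is \emph{demanded} by a valuation $v$ at costs $c$ if it maximizes $v(X)-c(X)$. The valuation is \emph{gross substitutes}~\cite{KC82} if, for all finite $0\le c\le c'$ and every $X$ demanded at $c$, some set demanded at $c'$ contains $\{j\in X:c_j=c'_j\}$. Unit-demand valuations, additive valuations and concave functions of $|X|$ are examples. If every $v_i$ is gross substitutes, then so is $V$~\cite{LLN06}. A valuation is \emph{XOS} if it is a maximum of nonnegative additive functions. If every $v_i$ is XOS, then clearly so is $V$. A valuation is \emph{subadditive} if $v(X\cup Y)\le v(X)+v(Y)$ for all $X,Y$.

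A mechanism is \emph{individually rational} (IR) if no truthful agent loses by taking part. It is \emph{weakly budget-balanced} (WBB) if the buyers pay at least what the sellers receive. As usual, money left with the designer is a transfer and does not reduce welfare. We call a mechanism \emph{universally truthful} if it is a distribution over deterministic mechanisms that are DSIC, IR and WBB at every profile of reports.

The \emph{fixed-price mechanism} with prices $p\in\mathbb{R}_+^m$ is the following procedure, called adjusted VCG in~\cite{DFL21}.
\begin{enumerate}
\item Offer $p_j$ to seller $j$. Let $A=\{j:S_j\le p_j\}$ be the set of sellers who accept.
\item Choose disjoint sets $X_1,\dots,X_n\subseteq A$ that maximize $\sum_i(v_i(X_i)-p(X_i))$, breaking ties by a fixed order. Buyer $i$ receives $X_i$.
\item Pay $p_j$ to seller $j$ if her item is sold. Charge buyer $i$ the amount $p(X_i)+e_i$, where $e_i=W_{-i}-\sum_{l\ne i}(v_l(X_l)-p(X_l))$ and $W_{-i}$ is the maximum in Step 2 without buyer $i$.
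\end{enumerate}
Accepting gives seller $j$ utility $p_j-S_j$ or $0$, and refusing gives her $0$. The buyers face a VCG auction for the valuations $v_i-p$, and $e_i\ge0$. So the mechanism is DSIC, IR and WBB, and drawing $p$ at random makes it universally truthful. With one buyer we have $e_1=0$ and the budget balances exactly. With $m=n=1$ we recover the usual fixed price.

Define the \emph{effective cost} $\varphi_j$ to be $p_j$ if $S_j\le p_j$ and $\infty$ otherwise. Then $\varphi\ge S$, and the set $X=\bigcup_iX_i$ of sold items attains $U(\varphi)$. Hence the expected welfare is
\begin{equation}\label{eq:W}
\mathrm{W}=M+\E[V(X)-S(X)]=M+\E\,U(\varphi)+\E\sum_{j\in X}(p_j-S_j).
\end{equation}
The last term is the sellers' surplus, and it is nonnegative.

We use the bilateral result in the following form.

\begin{theorem}[\cite{JGC26,LSD26}]\label{thm:bilateral}
There is a constant $\beta_*=0.738024\ldots$ such that all independent nonnegative random variables $S,B$ with finite means satisfy
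\[
\sup_{p\ge0}\E\big[(B-S)\one_{S\le p\le B}\big]\ge\beta_*\,\E(B-S)_+-(1-\beta_*)\,\E S.
\]
The statement fails for every larger constant.
\end{theorem}

\section{Welfare Approximation with Gross Substitutes}

Consider one seller with value $S\sim F$ and mean $\mu$. Put
\[
L(b)=\E(b-S)_+=\int_0^bF(x)\dd x,\qquad
w(p,b)=\E\big[(b-S)\one_{S\le p<b}\big]=\big(L(p)+F(p)(b-p)\big)\one_{p<b}.
\]
For $\beta\in(0,1)$, call a price distribution $\pi$ \emph{$\beta$-good} for $F$ if
\begin{equation}\label{eq:good}
\E_{p\sim\pi}\,w(p,b)\ge\beta L(b)-(1-\beta)\mu\qquad\text{for all }b\ge0.
\end{equation}
After adding $\mu$ to both sides, this says that the random price obtains a $\beta$ fraction of the first best against every buyer. The treatment of the tie $p=b$ does not matter: the guarantee with $p\le b'$ implies \eqref{eq:good} as $b'\uparrow b$.

We construct a $\beta_*$-good distribution in Section~\ref{sec:price}. Section~\ref{sec:threshold} describes how the rest of the market looks to one seller. Section~\ref{sec:bound} combines the two.

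\subsection{The Price Distribution of One Seller}\label{sec:price}

Cai and Wu~\cite{CW23} showed that the seller's distribution suffices for the optimal bilateral ratio. We give a closed form. It is the seller-side analogue of the price density in~\cite[Theorem 3.1]{LRW23}, and its proof adapts the equalizing distribution of that paper.

Let $\beta=\beta_*$ in this subsection. If $\mu=0$, the price $0$ is $\beta$-good, so assume $\mu>0$. Let $p_0>0$ solve $\beta L(p_0)=(1-\beta)\mu$. For $p\ge p_0$ define
\[
K(p)=\int_{p_0}^pF(x)^2\dd x,\qquad q(p)=\beta\left(\frac{F(p)}{L(p)}-\frac{K(p)}{L(p)^2}\right).
\]
Since $K(p)\le F(p)L(p)$, we have $q\ge0$.

\begin{theorem}\label{thm:price}
We have $\int_{p_0}^\infty q(p)\dd p\le1$. The distribution with density $q$ on $[p_0,\infty)$ and the remaining mass at $0$ is $\beta_*$-good for $F$.
\end{theorem}

We first check that $q$ meets the requirement with equality.

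\begin{proposition}\label{prop:identity}
For every $b\ge p_0$, we have $\int_{p_0}^\infty w(p,b)q(p)\dd p=\beta L(b)-(1-\beta)\mu$.
\end{proposition}

\begin{proof}
Almost everywhere $Fq=\beta(K/L)'$, so $\int_{p_0}^xFq=\beta K(x)/L(x)$. Writing $b-p=\int_p^b\mathrm{d}x$ and exchanging the integrals gives
\[
\int_{p_0}^b\big(L(p)+F(p)(b-p)\big)q(p)\dd p
=\int_{p_0}^b\left(L(x)q(x)+\beta\frac{K(x)}{L(x)}\right)\mathrm{d}x
=\beta\big(L(b)-L(p_0)\big).\qedhere
\]
\end{proof}

To bound the mass of $q$, we build a buyer against whom all relevant prices are equally good.

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Fix $T>p_0$. For $p\in[p_0,T)$ put $R(p)=\int_p^TL(x)^{-2}\dd x$ and
\[
H(p)=\frac1{L(p)}-F(p)R(p)=\frac1{L(T)}+\int_p^T\frac{F(x)-F(p)}{L(x)^2}\dd x.
\]
The function $H$ is positive, nonincreasing and right-continuous. So there is a finite measure $\lambda$ on $(p_0,T]$ with $\lambda((p,T])=H(p)$. Since $(LR)'=-H$ almost everywhere, $\int_p^TH=L(p)R(p)$. Hence
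\begin{equation}\label{eq:equalize}
\int w(p,b)\,\lambda(\mathrm{d}b)=L(p)H(p)+F(p)\int_p^TH(x)\dd x=1\qquad\text{for }p_0\le p<T.
\end{equation}
The left side is $0$ for $p\ge T$. It is at most $1$ for $p<p_0$, because $w(p,b)\le w(p_0,b)$ when $p<p_0<b$.

Let $B\sim\lambda/H(p_0)$ and $0<\epsilon<p_0$. The gains from trade of a price $p$ against the buyer $B-\epsilon$ are at most $\E\,w(p,B)\le1/H(p_0)$. We apply Theorem~\ref{thm:bilateral} to this buyer and let $\epsilon\to0$. This yields $\int(\beta L(b)-(1-\beta)\mu)\,\lambda(\mathrm{d}b)\le1$. By \eqref{eq:equalize} and Proposition~\ref{prop:identity},
\[
\int_{p_0}^Tq(p)\dd p=\int\!\!\int_{p_0}^\infty w(p,b)q(p)\dd p\,\lambda(\mathrm{d}b)=\int\big(\beta L(b)-(1-\beta)\mu\big)\,\lambda(\mathrm{d}b)\le1.
\]
Letting $T\to\infty$ proves the first claim. For $b\ge p_0$, Inequality~\eqref{eq:good} follows from Proposition~\ref{prop:identity} and $w\ge0$. For $b<p_0$, its right side is negative.
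\end{proof}

\subsection{The Properties of Thresholds}\label{sec:threshold}

Given the costs $c_{-j}$ of the other items, define the \emph{threshold} of item $j$ as
\[
t_j(c_{-j})=\max_{Y\subseteq J\setminus\{j\}}\{V(Y\cup\{j\})-c(Y)\}-\max_{Y\subseteq J\setminus\{j\}}\{V(Y)-c(Y)\}\ \ge0.
\]
Item $j$ lies in every set demanded by $V$ if $c_j<t_j(c_{-j})$, and in none if $c_j>t_j(c_{-j})$. For every $V$ we have
\begin{equation}\label{eq:onecoord}
U(c)=U(\infty,c_{-j})+\big(t_j(c_{-j})-c_j\big)_+.
\end{equation}
Thus the rest of the market acts on seller $j$ like a single buyer of value $t_j$. The next proposition records two standard consequences of gross substitutes.

\begin{proposition}\label{prop:threshold}
If $V$ is gross substitutes, then:
\begin{itemize}
\item[(a)] $t_j(c_{-j})$ is nondecreasing in $c_{-j}$;
\item[(b)] $\sum_j\big(t_j(c_{-j})-c_j\big)_+\le U(c)$ for every $c$.
\end{itemize}
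\end{proposition}

\begin{proof}
Capping all costs at $V(J)+1$ changes no threshold, so in (a) we may assume that the costs are finite. Suppose that $c_{-j}\le c'_{-j}$ and $t_j(c'_{-j})<x<t_j(c_{-j})$. Then $j$ is in a demanded set at $(x,c_{-j})$ but in none at $(x,c'_{-j})$. This contradicts gross substitutes.

For (b), raise $c_1,\dots,c_m$ to $\infty$ one at a time. This takes $U$ from $U(c)$ to $0$. By \eqref{eq:onecoord} and (a), step $j$ lowers $U$ by at least $(t_j(c_{-j})-c_j)_+$.
\end{proof}

\subsection{The Bound of the Approximation Ratio}\label{sec:bound}

\begin{theorem}\label{thm:lift}
Suppose that the buyers are gross substitutes and that $\pi_j$ is $\beta$-good for $F_j$ for every $j$. Then the fixed-price mechanism with independent prices $p_j\sim\pi_j$ satisfies $\mathrm{W}\ge\beta\cdot\OPT$.
\end{theorem}

We move from the effective costs to the true values one seller at a time, and each step is a bilateral trade. The difficulty is that its buyer is a threshold in an intermediate market, which the mechanism never sees. Gross substitutes lets us replace it by the threshold in the actual market.

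\begin{proof}
Let $L_j(b)=\E(b-S_j)_+$. Split the bilateral gains from trade of seller $j$ into the buyer's share and the seller's share,
\[
\sigma_j(b)=\E(b-\varphi_j)_+,\qquad r_j(b)=\E\big[(p_j-S_j)\one_{S_j\le p_j<b}\big].
\]
Both are nondecreasing in $b$, and their sum is the left side of \eqref{eq:good}. So \eqref{eq:good} can be written as
\begin{equation}\label{eq:local}
\beta\big(L_j(b)-\sigma_j(b)\big)\le(1-\beta)\sigma_j(b)+r_j(b)+(1-\beta)\mu_j.
\end{equation}

Let $c^j=(S_1,\dots,S_j,\varphi_{j+1},\dots,\varphi_m)$, so that $c^0=\varphi$ and $c^m=S$. Put $h_j=t_j(c^j_{-j})$ and $b_j=t_j(\varphi_{-j})$. Both are independent of the pair $(S_j,p_j)$. By \eqref{eq:onecoord},
\[
\E\big[U(c^j)-U(c^{j-1})\big]=\E\big[L_j(h_j)-\sigma_j(h_j)\big].
\]
Since $S\le\varphi$, Proposition~\ref{prop:threshold}(a) gives $h_j\le b_j$. We apply \eqref{eq:local} at $b=h_j$, raise $h_j$ to $b_j$ on its right side, and sum over $j$:
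\begin{equation}\label{eq:sum}
\beta\big(\E\,U(S)-\E\,U(\varphi)\big)\le(1-\beta)\sum_j\E\,\sigma_j(b_j)+\sum_j\E\,r_j(b_j)+(1-\beta)M.
\end{equation}

We bound the two sums separately. By independence and Proposition~\ref{prop:threshold}(b),
\[
\sum_j\E\,\sigma_j(b_j)=\E\sum_j(b_j-\varphi_j)_+\le\E\,U(\varphi).
\]
If $\varphi_j<b_j$, then item $j$ is sold. Using independence again,
\[
\sum_j\E\,r_j(b_j)=\E\sum_j(p_j-S_j)\one_{\varphi_j<b_j}\le\E\sum_{j\in X}(p_j-S_j).
\]
Substituting both bounds into \eqref{eq:sum} and using \eqref{eq:W}, we get
\[
\beta\,\E\,U(S)\le\E\,U(\varphi)+\E\sum_{j\in X}(p_j-S_j)+(1-\beta)M=\mathrm{W}-\beta M.\qedhere
\]
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
In every market with gross-substitutes buyers, a randomized fixed-price mechanism that knows only $F_1,\dots,F_m$ obtains $\beta_*\cdot\OPT$. If the buyers' distribution is also known and $\E\,\OPT<\infty$, a deterministic price vector obtains the same fraction in expectation. No universally truthful mechanism guarantees a larger fraction on these markets, even if it knows all distributions.
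\end{theorem}

\begin{proof}
The first claim follows from Theorems~\ref{thm:price} and~\ref{thm:lift}. The second follows by averaging over the prices.

For the last claim, take $m=n=1$. It is known that fixed prices dominate deterministic DSIC, IR and WBB mechanisms there~\cite{DK15,BNS26}, and we recall the argument. Suppose that such a mechanism trades at the profiles $(s,b)$ and $(s',b')$, where $b<s'$. IR and WBB give $s\le b<s'\le b'$. By DSIC it also trades at $(s,b')$. There the buyer pays what he pays at $(s,b)$, which is at most $b$. The seller receives what she receives at $(s',b')$, which is at least $s'$. This is a deficit. Hence there is one price $p$ such that every trading profile satisfies $s\le p\le b$, and posting $p$ gives at least as much welfare. The tightness in Theorem~\ref{thm:bilateral} finishes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{thm:lift} also transfers guarantees that use less information. Cai and Wu~\cite{CW23} give a $2/3$-good distribution that depends only on $\mu$, and they show that no fixed-price mechanism knowing only $\mu$ does better. So $2/3$ is the exact fixed-price ratio for gross-substitutes markets when only $\mu_1,\dots,\mu_m$ are known.
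\end{remark}

\section{Approximation beyond Gross Substitutes}

Without gross substitutes, the buyers may switch to a bundle that is barely better for them and leaves the sellers nothing. We therefore drop the sellers' surplus from \eqref{eq:W} and use the random quantile price of Blumrosen and Dobzinski~\cite{BD21}.

\begin{theorem}\label{thm:xos}
For XOS buyers, a randomized fixed-price mechanism that knows only $F_1,\dots,F_m$ obtains $(1-1/e)\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $\beta=1-1/e$ and $Q_j(x)=\inf\{s\ge0:F_j(s)\ge x\}$. Draw $x_j$ independently with density $1/x$ on $[1/e,1]$, and set $p_j=Q_j(x_j)$. Since $F_j(Q_j(x))\ge x$,
\[
\E(b-\varphi_j)_+\ge\int_{1/e}^1(b-Q_j(x))_+\dd x\ge L_j(b)-\int_0^{1/e}\max\{b,Q_j(x)\}\dd x.
\]
The last integrand is nondecreasing, and its integral over $[0,1]$ is $L_j(b)+\mu_j$. Therefore
\begin{equation}\label{eq:xoslocal}
\E(b-\varphi_j)_+\ge\beta L_j(b)-\mu_j/e.
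\end{equation}

Using independent coins, let $Z_j=S_j$ with probability $\beta$ and $Z_j=\infty$ otherwise. Then $\E(b-Z_j)_+=\beta L_j(b)$. Replace $\varphi_j$ by $Z_j$ one coordinate at a time. In step $j$ the threshold of item $j$ is independent of $(\varphi_j,Z_j)$. So \eqref{eq:onecoord} and \eqref{eq:xoslocal} give
\[
\E\,U(\varphi)\ge\E\,U(Z)-M/e.
\]

Now fix $S$ and a set $Y$ attaining $U(S)$. Choose an additive function $a\le V$ with $a(Y)=V(Y)$. Then $U(Z)\ge\sum_{j\in Y:Z_j<\infty}(a_j-S_j)$, and the mean of this sum over the coins is $\beta U(S)$. By \eqref{eq:W}, we conclude that $\mathrm{W}\ge M+\beta\,\E\,U(S)-M/e=\beta\cdot\OPT$.
\end{proof}

Dropping the sellers' surplus loses nothing in the worst case. We take many copies of the equal-revenue seller, which is the hard instance for the buyer-offering mechanism~\cite{DS26}. We then give the buyer an alternative that is slightly better than buying many items.

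\begin{theorem}\label{thm:xosup}
For every $\epsilon>0$, there is a market with one buyer, whose XOS valuation is known, in which every price vector gives $\mathrm{W}\le(1-1/e+\epsilon)\cdot\OPT$.
\end{theorem}

\begin{proof}
Let all sellers have $F(s)=1/(e(1-s))$ on $[0,1-1/e]$. The mean is $1-2/e$, and $(1-p)_+F(p)\le1/e$ for all $p\ge0$. Put $D=m/e+m^{2/3}+1$, and let $v(X)=\max\{|X|,D\}$ for $X\ne\emptyset$. This valuation is XOS, and $\OPT\ge m$.

Fix the prices and let $N=\sum_j(1-\varphi_j)_+$. Its mean is at most $m/e$ and its variance is at most $m$. By Chebyshev's inequality, $\Pr[N\ge D-1]\le m^{-1/3}$.

Suppose that the buyer takes a set $X$ with $|X|>D$. His utility $|X|-p(X)$ lies in $[0,N]$. In particular some $j\in X$ has $p_j\le1$, and taking $j$ alone would give him at least $D-1$. Hence $N\ge D-1$. It follows that $\E\,v(X)\le D+m^{2/3}$, and
\[
\mathrm{W}\le M+\E\,v(X)\le(1-1/e)m+2m^{2/3}+1.
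\]
Taking $m$ large proves the theorem.
\end{proof}

For subadditive buyers, the mechanism of~\cite{DFL21} obtains $1/2$ from one sample per seller. We show that neither full priors nor Bayesian incentives help. The obstruction is the difficulty of assembling many privately owned parts, as in the public-good problem of Mailath and Postlewaite~\cite{MP90}.

\begin{theorem}\label{thm:sub}
For every $\epsilon>0$, there is a market with one buyer, whose subadditive valuation is known, in which every BIC, interim IR and ex-ante WBB mechanism has welfare at most $(1/2+\epsilon)\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $\eta=m^{-2/3}$ and $D=m^{1/2}$. Each $S_j$ is $1$ with probability $\eta$ and $0$ otherwise. The buyer values $J$ at $2D$ and every other nonempty set at $D$. This valuation is subadditive, and $\OPT\ge2D$.

Let $\mathcal{A}$ be the event that the buyer receives all items. By IR, seller $j$ with value $1$ receives at least $\Pr[\mathcal{A}\mid S_j=1]$ in expectation. By BIC, she receives at least as much with value $0$. The buyer pays at most $2D$ in expectation, so WBB gives
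\[
2D\ge\sum_j\Pr[\mathcal{A}\mid S_j=1]\ge\frac1\eta\Pr[\mathcal{A}\text{ and }S\ne0].
\]
Hence $\Pr[\mathcal{A}]\le2D\eta+(1-\eta)^m=o(1)$. The welfare is at most $m\eta+D+D\Pr[\mathcal{A}]=(1+o(1))D$.
\end{proof}

\section{Multi-unit Approximation}

We turn to the model of~\cite{GGK19}, where one seller owns $k$ identical units. Her costs of giving up successive units are $0\le S_1\le\dots\le S_k$. The buyer's marginal values are $B_1\ge\dots\ge B_k\ge0$. The two vectors are independent and have finite means, but the entries of each may be correlated. At a unit price $p$, unit $t$ is traded when $S_t\le p\le B_t$. Thus
\[
\mathrm{W}=\sum_t\E\big[S_t+(B_t-S_t)\one_{S_t\le p\le B_t}\big],\qquad\OPT=\sum_t\E\max\{S_t,B_t\}.
\]

\begin{theorem}\label{thm:multi}
For every $k$, a random unit price that depends only on the seller's distribution obtains $0.7\cdot\OPT$ against every buyer.
\end{theorem}

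Let $x$ be uniform on $[2,9]$ with probability $0.7$, and uniform on $[9,18]$ otherwise. The price will be a multiple of $x$. Define
\[
g(s)=10\Pr[x\ge s]-7=\begin{cases}3,&0\le s\le2,\\5-s,&2\le s\le9,\\-1-s/3,&9\le s\le18,\\-7,&s\ge18,\end{cases}
\qquad\gamma(b)=\min\left\{\frac{27}4,\,12-b\right\}.
\]
Both functions are nonincreasing. We prove the guarantee for each unit up to the correction $\gamma(b)g(s)$, and the ordering of the units then removes the corrections. A related monotone compensation is used for two units in~\cite{LSD26}.

\begin{proposition}\label{prop:pointwise}
For all $s,b\ge0$,
\[
f(s,b):=(b-s)_+\big(g(s)-g(b)-7\big)+3s+\gamma(b)g(s)\ge0.
\]
\end{proposition}

\begin{proof}
\emph{Case 1: $s\ge b$.} Here $f=3s+\gamma(b)g(s)$. If $s\le5$, both terms are nonnegative. If $s>5$, then $-4s/9\le g(s)\le0$ and $\gamma(b)\le27/4$, so $f\ge0$.

\emph{Case 2: $s<b\le21/4$.} Here $\gamma(b)=27/4$ and $-4<g(b)\le5-b$. If $s\le2$, then
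\[
f=\tfrac{81}4+3s-(b-s)(4+g(b))\ge\tfrac{81}4-b(9-b)=\left(b-\tfrac92\right)^2.
\]
If $s>2$, put $d=b-s$. Then
\[
f=d^2-7d+\tfrac{135}4-\tfrac{15}4s\ge-\tfrac{49}4+\tfrac{135}4-\tfrac{315}{16}>0.
\]

\emph{Case 3: $s<b$ and $b>21/4$.} Here $\gamma(b)=12-b$, so
\[
f=h(s)-(b-s)(g(b)+7),\qquad\text{where }h(s)=(12-s)g(s)+3s.
\]
The number $g(b)+7$ is one of $12-b$, $(18-b)/3$ and $0$. Hence
\[
(b-s)(g(b)+7)\le\max\left\{\frac{(12-s)_+^2}4,\ \frac{(18-s)_+^2}{12}\right\}.
\]
For $s\le2$, we have $h(s)=36$ and the maximum is at most $36$. For $2\le s\le9$, we have $h(s)=s^2-14s+60$, and
\[
4h(s)-(12-s)^2=3s^2-32s+96>0,\qquad12h(s)-(18-s)^2=11(s-6)^2\ge0.
\]
For $s\ge9$, the maximum is at most $27/4$. Here $h(s)$ equals $s^2/3-12$ up to $18$ and $10s-84$ afterwards, so $h(s)\ge15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Fix the buyer's values $b_1\ge\dots\ge b_k$. Suppose first that $\sum_t\Pr[S_t=0]\ge0.7k$, and post the price $0$. Both $b_t$ and $\Pr[S_t=0]$ are nonincreasing in $t$. By Chebyshev's sum inequality, the gains from trade are $\sum_tb_t\Pr[S_t=0]\ge0.7\sum_tb_t$, which suffices.

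Otherwise, consider the continuous function $\theta\mapsto\sum_t\E\,g(S_t/\theta)$. Its limit as $\theta\to0$ is negative, and its limit as $\theta\to\infty$ is $3k$. Choose a zero $\theta>0$ and post the price $\theta x$. After rescaling all values, we may assume that $\theta=1$.

For $s\le b$, the price lies in $[s,b]$ with probability $(g(s)-g(b))/10$. Therefore, by Proposition~\ref{prop:pointwise},
\[
10\,\mathrm{W}-7\,\OPT=\sum_t\E\big[f(S_t,b_t)-\gamma(b_t)g(S_t)\big]\ge-\sum_t\gamma(b_t)\,\E\,g(S_t).
\]
The sequence $\gamma(b_t)$ is nondecreasing in $t$. The sequence $\E\,g(S_t)$ is nonincreasing and sums to zero. By Chebyshev's sum inequality, the right side is nonnegative.
\end{proof}

For the upper bound we use a rare buyer with a very high value, as in~\cite{LRW23,LSD26}.

\begin{theorem}\label{thm:multiup}
For $k=3$, no fixed-price mechanism has an approximation ratio above $8/11$.
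\end{theorem}

\begin{proof}
The seller's costs are $(0,0,0)$ or $(4,7,7)$, each with probability $1/2$, so her expected initial value is $9$. With probability $1-\epsilon$ the buyer is ordinary, with values $(7-\epsilon,4-\epsilon,4-\epsilon)$. With probability $\epsilon$ he values each unit at $5/\epsilon$. The first-best gains from trade are $(15+3)/2-O(\epsilon)$ from the ordinary buyer and $15-O(\epsilon)$ from the rare one. Thus $\OPT=33-O(\epsilon)$.

The gains from trade of a price $p$ are bounded as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $p<4$ & $4\le p<7$ & $p\ge7$\\ \hline
ordinary buyer & $15/2$ & $5$ & $0$\\ \hline
rare buyer & $15/2$ & $10$ & $15$\\ \hline
\end{tabular}
\end{center}
Every price therefore has welfare at most $9+15=24$. The ratio $24/(33-O(\epsilon))$ tends to $8/11$.
\end{proof}

\section{Conclusion and Discussion}

We showed that the optimal fixed-price ratio of bilateral trade holds in every market with independent unit-supply sellers and gross-substitutes buyers. We also found the exact fixed-price ratios for XOS and subadditive buyers, and improved both bounds for multi-unit trade.

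Some gaps remain. With several buyers our mechanism may keep a surplus, and we do not know whether $\beta_*$ is attainable with strong budget balance. For XOS buyers, Theorem~\ref{thm:xosup} covers only item prices, so the best universally truthful ratio is known only to lie in $[1-1/e,\beta_*]$. For submodular buyers, even the fixed-price ratio is open within this interval. The optimality in Theorem~\ref{thm:main} does not cover mechanisms that are truthful only in expectation, which can be more powerful~\cite{BNS26}. Finally, we have not determined the multi-unit ratio within $[0.7,8/11]$.

\end{document}
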